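# Streaming verification of matrix products by one polynomial identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daruki, Thaler and Venkatasubramanian proved upper and lower bounds on the tradeoff between proof length and verifier space for rectangular matrix multiplication in annotated data streams. We give a simpler, self-contained proof of both bounds. In our protocol, the prover sends one univariate polynomial, every $h$-th coefficient is an entry of the product, and the verifier checks the polynomial at one random point. The lower bound follows by counting memory states.

## 1. The theorem

Throughout, $n\ge2$, $[m]=\{0,\dots,m-1\}$, logarithms are binary, and $\mathbb F$ is a field with $q$ elements.

**Model.** Matrices $A\in\mathbb F^{k\times n}$ and $B\in\mathbb F^{n\times k'}$ start at zero and receive a stream of additive updates to their entries, in any order. A prover, who does not see the verifier's coins, adds an *annotation* to the stream. In an *online* protocol, each piece of honest annotation is a function of the updates preceding it.

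The verifier reads the annotated stream once. After the last update it writes a matrix on a write-only tape, and finally it accepts or rejects. We say that it *outputs* the matrix if it accepts. Two conditions must hold for every input stream.

- **Completeness.** With the honest annotation, the verifier outputs $AB$ with probability at least $2/3$.
- **Soundness.** With any annotation, it outputs a matrix other than $AB$ with probability at most $1/3$.

The communication cost $H$ is the maximum total length of the honest annotation in bits, with the usual convention $H\ge1$. The space cost $S$ is the verifier's memory in bits.

**Theorem** (Daruki, Thaler and Venkatasubramanian [5, Theorem 3.1]). *Let $6n^3\le q\le 6n^4$.*

*(a) Let $k,k'\le n^{O(1)}$. For all positive integers $h,v$ with $hv\ge n$, there is a protocol computing $AB$ with $H=O(kk'h\log n)$ and $S=O(v\log n)$. It has perfect completeness, and its annotation is a single message sent after the stream.*

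*(b) For all $k,k'$, every online protocol computing $AB$ has $HS=\Omega((k+k')n)$.*

The bound on $k,k'$ in (a) is implicit in [5], whose soundness analysis assumes $q\ge100hkk'$. The appendix shows that some such bound is necessary, and it extends (a) to all $k,k'$ for which the conclusion is true. The geometric protocols in [5] are independent of this theorem and are not treated here.

### The previous proof

The simplest earlier proof I know is the one in [5]. It builds on the inner-product protocol of Chakrabarti, Cormode, McGregor and Thaler [2] and the matrix–vector protocol of Cormode, Mitzenmacher and Thaler [4]. Later work in this model, such as [3], uses the same tools.

For (a), it interpolates each row of $A$ and each column of $B$ by a bivariate low-degree extension, and it evaluates these extensions in the stream using Lagrange polynomials. It runs $kk'$ sum-check-style protocols. It then compresses their tests with a second random fingerprint, designed to factor across $A$ and $B$. Soundness is argued separately for the two layers.

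For (b), it invokes the argument of [4], which rests on the online Merlin–Arthur lower bound for INDEX [2]. That bound is proved by removing the prover through repetition and then applying the randomized one-way lower bound for INDEX [1].

### What is new

The contribution is a proof that omits most of these steps.

- **For (a),** we store the data in the coefficients of polynomials instead of their values. One identity test then replaces the low-degree extensions, the Lagrange evaluation, the sum-checks and the second fingerprint. The only fact needed for soundness is that a nonzero polynomial has no more roots than its degree.
- **For (b),** we keep only the repetition step and finish with the pigeonhole principle. An extra $O(\log n)$ repetitions make the verifier's states determine all of $A$. The $\log q$ bits in each entry pay for those repetitions. No communication lower bound or information theory is needed.

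The ingredients are known. Up to a shift, the exponents in (1) are those of the *entangled polynomial code*, which Yu, Maddah-Ali and Avestimehr [9] introduced to tolerate slow workers in distributed computing; see also the MatDot codes of [6]. The case $h=1$ is the univariate form of Freivalds' test used by Künnemann [8]. Repetition followed by a union bound over annotations is standard [2, 7]. To my knowledge, this encoding has not previously been used to prove the streaming tradeoff. Sections 2 and 3 assume no result from these papers.

## 2. Proof of the upper bound

We may assume $h\le n$. Pad $A$ and $B$ with zeros so that the inner dimension is $hv$. For $y\in[v]$, define

$$
a_y(X)=\sum_{i\in[k],\,x\in[h]}A_{i,\,hy+x}\,X^{hi+x},
\qquad
b_y(X)=\sum_{j\in[k'],\,z\in[h]}B_{hy+z,\,j}\,X^{h(kj+1)-z}.
\tag{1}
$$

Let $P=\sum_{y\in[v]}a_yb_y$. Its terms are

$$
A_{i,\,hy+x}\,B_{hy+z,\,j}\;X^{h(1+i+kj)+(x-z)},
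$$

so $\deg P<D:=h(kk'+1)$. Since $|x-z|<h$, the exponent is a multiple of $h$ exactly when $x=z$. Also, $i+kj$ determines $(i,j)$. Therefore

$$
\text{the coefficient of }X^{h(1+i+kj)}\text{ in }P\text{ is }\ \sum_{y,x}A_{i,\,hy+x}B_{hy+x,\,j}=(AB)_{ij}.
\tag{2}
$$

Let $\mathbb K$ be the smallest extension of $\mathbb F$ with at least $3D$ elements, so $|\mathbb K|\le3Dq=n^{O(1)}$. If $k,k'\le n$, or if $q\ge100hkk'$ as in [5], then $\mathbb K$ is just $\mathbb F$.

**Protocol.**

1. The verifier picks a uniformly random $r\in\mathbb K$ and maintains the $2v$ values $a_y(r),b_y(r)$. Adding $\delta$ to a matrix entry adds $\delta r^e$ to one of these values, where $e$ is that entry's exponent in (1).
2. After the stream, the prover sends $c_0,\dots,c_{D-1}\in\mathbb F$, claimed to be the coefficients of $P$. Malformed messages are rejected.
3. While reading them, the verifier copies $c_h,c_{2h},\dots,c_{kk'h}$ to the output tape and accumulates $\sum_e c_er^e$. It accepts if and only if
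$$\sum_{e\in[D]}c_er^e=\sum_{y\in[v]}a_y(r)\,b_y(r).$$

**Correctness.** If $\sum_e c_eX^e=P$, the verifier always accepts, and by (2) it outputs $AB$ column by column. Otherwise it accepts only if $r$ is a root of the nonzero polynomial $\sum_e c_eX^e-P$. This polynomial is independent of $r$ and has degree less than $D$. The probability of acceptance is therefore less than $D/|\mathbb K|\le1/3$.

**Costs.** The prover sends $D\le2kk'h$ elements of $\mathbb F$, which is $O(kk'h\log n)$ bits. The verifier stores $2v+O(1)$ elements of $\mathbb K$ and $O(1)$ counters, which is $O(v\log n)$ bits. ∎

Taking $|\mathbb K|\ge n^cD$, for any constant $c$, gives soundness error $n^{-c}$ at the same asymptotic cost. Each update takes $O(\log n)$ field operations by repeated squaring.

## 3. Proof of the lower bound

Fix an online protocol with costs $H$ and $S$. Once its random string is fixed, the verifier is deterministic and has at most $2^S$ memory states. We even allow it to reread that string for free.

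For $t\in[n]$, let $u_t$ be the update that adds $1$ to $B_{t,0}$, and let $E_t$ be the matrix that this single update creates. The first column of $AE_t$ is column $t$ of $A$.

For each $A$, fix a stream that builds $A$, and follow it by $u_t$. Because the protocol is online, the honestly annotated stream has the form
$$\pi_A\;u_t\;w_{A,t},$$
where the annotated prefix $\pi_A$ does not depend on $t$, and $w_{A,t}$ has at most $H$ bits.

Let $w$ be any string of at most $H$ bits. Say that a run on $\pi_Au_tw$ *errs* if it outputs a matrix other than $AE_t$, or if $w=w_{A,t}$ and it rejects. A run errs with probability at most $1/3$, by completeness if $w=w_{A,t}$ and by soundness otherwise.

**Repetition.** Take $m=12(H+2+\lceil\log n\rceil)$ copies of the verifier with independent random strings. Call $A$ *good* if, for every pair $(t,w)$, fewer than half of the copies err on $\pi_Au_tw$.

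For fixed $A,t,w$, let $N$ be the number of copies that err. By Markov's inequality and $(8/9)^6<1/2$,
$$
\Pr[N\ge m/2]\le\frac{\mathbb E\,2^N}{2^{m/2}}\le\frac{(4/3)^m}{2^{m/2}}=(8/9)^{m/2}\le2^{-m/12}\le\frac1{n2^{H+2}}.
$$
There are fewer than $n2^{H+1}$ pairs $(t,w)$, so each $A$ is good with probability at least $1/2$. We can therefore fix the $m$ random strings so that at least $q^{kn}/2$ matrices are good.

**Counting.** We claim that distinct good matrices $A,A'$ give different $m$-tuples of memory states after $\pi_A$ and $\pi_{A'}$.

Suppose the tuples are equal. Choose a column $t$ in which $A$ and $A'$ differ, and continue both streams with $u_tw_{A,t}$. Each copy then behaves identically in the two cases. Since $A$ is good, more than half of the copies output $AE_t$. But $AE_t\ne A'E_t$, so these copies all err for $A'$. This contradicts the goodness of $A'$.

Hence $2^{mS}\ge q^{kn}/2$, and so $mS\ge kn\log q-1\ge\frac12kn\log q$. Since $q\ge6n^3\ge8n$ and $H\ge1$,
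$$m\le12(H+3+\log n)\le12(H+\log q)\le24H\log q.$$
The factor $\log q$ cancels, leaving $HS\ge kn/48$.

Now exchange the roles of the matrices. Build $B$ first and then add $1$ to $A_{0,t}$, which selects row $t$ of $B$. The same argument gives $HS\ge k'n/48$. Thus
$$HS\ge\frac{(k+k')\,n}{96}.\qquad∎$$

This completes the proof of the theorem.

## Appendix. Superpolynomial $k$ and $k'$

This appendix concerns parameters that the proof in [5] does not cover. As usual, random bits that the verifier remembers count toward its space.

**Proposition.** *Let $6n^3\le q\le6n^4$ and $hv\ge n$, and let $k,k'$ be arbitrary. There is a protocol with $H=O(kk'h\log n)$ and $S=O(v\log n+\log kk')$. Every online protocol has $S=\Omega(\log kk')$. So the costs in (a) are achievable exactly when $\log kk'=O(v\log n)$.*

*Proof of the upper bound.* We may assume $h,v\le n$. Put
$$L=\lceil\log kk'\rceil,\qquad\beta=\max(n,L),\qquad\ell=\lceil L/\log\beta\rceil\le\beta.$$
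Write $i$ and $j$ in base $\beta$, with digits $i_s,j_s$ for $s\in[\ell]$. In (1), replace the factor $X^{hi}$ by $\prod_sY_s^{i_s}$ and the factor $X^{hkj}$ by $\prod_sZ_s^{j_s}$.

As in (2), $(AB)_{ij}$ is the coefficient of $X^h\prod_sY_s^{i_s}Z_s^{j_s}$ in $P$. The polynomial $P$ is supported on $(2h-1)kk'$ known monomials, each of total degree at most $4\beta^2$. The prover sends their coefficients. The verifier tests them at a random point over the smallest extension $\mathbb K$ with $|\mathbb K|\ge12\beta^2$.

By the Schwartz–Zippel lemma, a nonzero polynomial of total degree $d$ vanishes at a uniformly random point with probability at most $d/|\mathbb K|$. The soundness error is thus at most $1/3$.

Since $|\mathbb K|=\beta^{O(1)}$, the space is $O((v+\ell)\log\beta+L)$. We have $\ell\log\beta\le L+\log\beta$. We also have $v\log\beta\le v\log n+L$: this is trivial if $\beta=n$, and otherwise it follows from $v\log L=v\log v+v\log(L/v)$. So the space is $O(v\log n+L)$.

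*Proof of the lower bound.* Let $\mu_A$ be the distribution of the verifier's state after $\pi_A$. Suppose $A$ and $A'$ differ in column $t$. The suffix $u_tw_{A,t}$ produces the output $AE_t$ with probability at least $2/3$ from $\mu_A$, and at most $1/3$ from $\mu_{A'}$. Hence $\mu_A$ and $\mu_{A'}$ differ by at least $2^{-S}/3$ in one of their $2^S$ coordinates.

The integer vectors $\lfloor3\cdot2^S\mu_A\rfloor$ are therefore distinct, which gives $q^{kn}\le2^{(S+2)2^S}$. So $S=\Omega(\log k)$, and by symmetry $S=\Omega(\log k')$. ∎
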